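\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\intd}{\mathrm{d}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\GOp}{G}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}

\begin{document}

\title[Kinematic formulae for tensorial curvature measures]{A short proof of the kinematic formulae for tensorial curvature measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hug and Weis established kinematic formulae for the generalized tensorial curvature measures of convex polytopes. We give a short, self-contained proof of these formulae for all values of the parameters. The tensors attached to a normal cone are collected in its Gaussian Laplace transform. The rotational mean of this transform is evaluated by conditioning on one normal direction and completing a square. The coefficients of the formulae can then be read off from the moments of a beta distribution.
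\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

The \emph{principal kinematic formula} gives the mean intrinsic volumes of the intersection of a fixed and a moving convex body. For convex bodies $K,K'\subset\R^n$ and $j\in\{0,\ldots,n\}$, it reads
\[
\int_{\GOp_n}V_j(K\cap gK')\,\mu(\intd g)=\sum_{k=j}^n\alpha_{njk}V_k(K)V_{n-k+j}(K'),
\]
where $\mu$ is the Haar measure on the group $\GOp_n$ of proper rigid motions and
\[
\alpha_{njk}:=\frac{\Gamma(\frac{k+1}2)\Gamma(\frac{n-k+j+1}2)}{\Gamma(\frac{j+1}2)\Gamma(\frac{n+1}2)};
\]
see \cite[Chap.~4.4]{Schneider14} and \cite[Chap.~5]{SchnWeil08}. Federer \cite{Federer59} proved a local version for curvature measures. For the tensor-valued analogues of the intrinsic volumes studied by McMullen \cite{McMullen97}, Crofton formulae were found by Hug, Schneider \& Schuster \cite{HSS08}. The translation invariant case was treated algebraically by Bernig \& Hug \cite{BernHug18}, and through area measures by Goodey, Hug \& Weil \cite{GHW17}.

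The \emph{generalized tensorial curvature measures} $\phi_j^{r,s,l}$ are both local and tensor-valued. They are marginals of the local tensor valuations of Schneider \cite{Schneider13} and Hug \& Schneider \cite{HugSchn14}. Hug \& Weis \cite{HW} obtained their kinematic formulae (see also \cite{Weis17}), and deduced Crofton formulae \cite{HWCrofton} and formulae for Minkowski tensors \cite{HWMinkowski}. Their proof is the only one we know that covers all parameters. Its main part is the calculation of a rotational mean by means of series expansions and several integral formulae on Grassmannians. The coefficients first emerge as fourfold sums, which are then reduced to products of Gamma functions.

The purpose of this paper is to prove the same theorem without this calculation. We treat all ranks $s$ at once through a generating function. Conditioning on a single vector of the \emph{moving} normal cone turns the rotational mean into an integral over $\R^n$. After a negative power of the norm has been written as a mixture of Gaussians, one linear substitution separates the variables. No Blaschke--Petkantschin formula, Crofton formula or characterization theorem is needed, and the only summation identity is Kummer's transformation, used once.

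Several ingredients are taken from earlier work. The reduction to a rotational mean follows \cite[Theorem~4.4.2]{Schneider14} and \cite[Sect.~5.1]{HW}. The Gaussian form of the normal cone tensors goes back to \cite{McMullen97}, and Gaussian measures are a standard tool in conic integral geometry \cite{AmelLotz17}. The parametrization of a sum of two cones with a Gaussian weight occurs in \cite[Sect.~5.3]{HW}. So does the factorization of a subspace determinant along a unit vector, there taken from the fixed cone, with a method from \cite{HSS08}. Our substitution is the rotation familiar from Mehler's formula for the Ornstein--Uhlenbeck semigroup. What appears to be new is the way these tools are combined, and the resulting closed formula in Theorem~\ref{Thm_Rot}.

Section~\ref{secPre} fixes the notation, and Section~\ref{secMain} states the kinematic formulae and the rotational formula behind them. Three lemmas are proved in Section~\ref{secAux}. Section~\ref{secProof} contains the proofs of both theorems.

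\section{Preliminaries}\label{secPre}

Let $n\ge2$. We write $\cH^q$ for the $q$-dimensional Hausdorff measure, $\sigma$ for the uniform probability measure on $\Sn$, and
\[
\omega_q:=\frac{2\pi^{q/2}}{\Gamma(\frac q2)},\qquad (a)_m:=a(a+1)\cdots(a+m-1),\qquad (a)_0:=1 .
\]
The Haar probability measure on $\SO(n)$ is $\nu$, and $\mu$ is the image of $\nu\otimes\cH^n$ under the map which sends $(\vartheta,t)$ to the motion $x\mapsto\vartheta x+t$. For a linear subspace $H$, let $p_H$ be the orthogonal projection to $H$, let $\OO(H)$ be the group of orthogonal maps of $\R^n$ fixing $H^\perp$ pointwise, and let $\GOp(H,q)$ be the Grassmannian of $q$-dimensional subspaces of $H$. Their invariant probability measures are $\nu^H$ and $\nu_q^H$. For $H=\R^n$ we write $\GOp(n,q)$ and $\nu_q$.

Let $F\in\GOp(n,k)$ and $L\in\GOp(n,n-d)$ with $d\le k$, and let $e_1,\ldots,e_d$ be an orthonormal basis of $L^\perp$. The \emph{subspace determinant} $[F,L]$ is the $d$-volume of the parallelepiped spanned by $p_Fe_1,\ldots,p_Fe_d$, and it is $1$ if $d=0$. It is positive if and only if $F+L=\R^n$, which holds for almost all $L$. In this case $U:=F\cap L$ has dimension $k-d$, and $[F,L]$ is the Jacobian of each of the addition maps
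\begin{equation}\label{add}
F^\perp\times L^\perp\to U^\perp,\qquad (F\cap U^\perp)\times(L\cap U^\perp)\to U^\perp .
\end{equation}
Indeed, by the rule ``base times height'', their Jacobians are those of the mutually adjoint projections $L^\perp\to F\cap U^\perp$ and $F\cap U^\perp\to L^\perp$.

We identify a symmetric tensor $T$ with the homogeneous polynomial $T(y,\ldots,y)$ in $y\in\R^n$, and we usually suppress $y$. Symmetric tensor products become ordinary products. In particular, $x^r=\langle x,y\rangle^r$, the metric tensor is $Q=\|y\|^2$, and the metric tensor of a subspace $U$ is $Q(U)=\|p_Uy\|^2$. For a convex set $F$ with direction space $F^0$, expressions such as $Q(F)$ and $[F,F']$ refer to the direction spaces.

Let $\cP^n$ be the set of convex polytopes and $\cB(\R^n)$ the Borel $\sigma$-algebra. For $P\in\cP^n$, let $\cF_j(P)$ be the set of $j$-faces and $N(P,F)$ the normal cone at a face $F$. For $\beta\in\cB(\R^n)$ and $r,s,l\in\N_0$, the \emph{generalized tensorial curvature measures} of \cite{HW} are
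\begin{align*}
\phi_j^{r,s,l}(P,\beta):=\frac1{r!\,s!\,\omega_{n-j+s}}\frac{\omega_{j+2l}}{\omega_j}\sum_{F\in\cF_j(P)}&Q(F)^l\int_{F\cap\beta}x^r\,\cH^j(\intd x)\\
&\times\int_{N(P,F)\cap\Sn}u^s\,\cH^{n-j-1}(\intd u)
\end{align*}
for $j\le n-1$, where the quotient $\omega_{j+2l}/\omega_j$ is replaced by $1$ if $j=0$. Further,
\[
\phi_n^{r,0,l}(P,\beta):=\frac1{r!}\frac{\omega_{n+2l}}{\omega_n}\,Q^l\int_{P\cap\beta}x^r\,\cH^n(\intd x),
\]
and $\phi_n^{r,s,l}:=0$ for $s\ge1$. All these measures vanish for the empty set, and $\phi_j:=\phi_j^{0,0,0}$ is the $j$th curvature measure.

The normalizing factors have a Gaussian meaning. On a subspace $U$ of dimension $q$, consider the probability measure $\gamma_U(\intd x):=e^{-\pi\|x\|^2}\cH^q(\intd x)$, and put $\gamma:=\gamma_{\R^n}$. For $q\ge1$ and $a\ge0$,
\begin{equation}\label{gauss}
\int\|x\|^a\,\gamma_U(\intd x)=\frac{\omega_q}{\omega_{q+a}}=\frac{\Gamma(\frac{q+a}2)}{\pi^{a/2}\Gamma(\frac q2)},\qquad
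\int e^{\langle x,y\rangle}\,\gamma_U(\intd x)=e^{Q(U)/(4\pi)} .
\end{equation}
We define
\[
Q_l(U):=\frac{\omega_{q+2l}}{\omega_q}\,Q(U)^l=\frac{\pi^l}{(\frac q2)_l}\,Q(U)^l ,
\]
with $Q_0(\{0\}):=1$ and $Q_l(\{0\}):=0$ for $l\ge1$. Thus, as a function of $y$, \emph{the polynomial $Q_l(U)$ has mean $1$ with respect to $\gamma_U$}, unless $U=\{0\}$ and $l\ge1$. For a closed convex cone $C$ with linear hull $U$, let
\[
\Theta_s(C):=\frac1{s!}\int_Cx^s\,\gamma_U(\intd x),\qquad
\Theta(C,y):=\int_Ce^{\langle x,y\rangle}\,\gamma_U(\intd x)=\sum_{s=0}^\infty\Theta_s(C).
\]
Since $\int_0^\infty\rho^{q-1}e^{-\pi\rho^2}\intd\rho=1/\omega_q$, polar coordinates show that
\begin{equation}\label{defphi}
\phi_j^{r,s,l}(P,\beta)=\frac1{r!}\sum_{F\in\cF_j(P)}Q_l(F)\,\Theta_s(N(P,F))\int_{F\cap\beta}x^r\,\cH^j(\intd x).
\end{equation}
This holds for all $j\in\{0,\ldots,n\}$; for $j=n$ the normal cone is $\{0\}$.

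Finally, for $j<k$ let $\lambda_{jk}$ be the beta distribution on $[0,1]$ with density proportional to $b^{j/2}(1-b)^{(k-j)/2-1}$, and let $\lambda_{jj}$ be the unit mass at $1$. In both cases, for $a\ge0$ and $m\in\N_0$,
\begin{equation}\label{beta}
\int b^a(1-b)^m\,\lambda_{jk}(\intd b)=\frac{\Gamma(\frac k2+1)}{\Gamma(\frac j2+1)}\,\frac{\Gamma(\frac j2+a+1)}{\Gamma(\frac k2+a+m+1)}\,\Bigl(\frac{k-j}2\Bigr)_m .
\end{equation}

\section{The main results}\label{secMain}

The following is the main theorem of \cite{HW}.

\begin{Theorem}[Hug \& Weis]\label{Thm_Main}
Let $P,P'\in\cP^n$, $\beta,\beta'\in\cB(\R^n)$ and $j,l,r,s\in\N_0$, where $j\le n$, and $l=0$ if $j=0$. Then
\begin{align*}
&\int_{\GOp_n}\phi_j^{r,s,l}(P\cap gP',\beta\cap g\beta')\,\mu(\intd g)\\
&\qquad=\sum_{k=j}^n\sum_{m=0}^{\lfloor s/2\rfloor}\sum_{i=0}^mc_{n,j,k}^{s,l,i,m}\,Q^{m-i}\phi_k^{r,s-2m,l+i}(P,\beta)\,\phi_{n-k+j}(P',\beta'),
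\end{align*}
where
\[
c_{n,j,k}^{s,l,i,m}:=\alpha_{njk}\,\frac{(-1)^i(l-1)_i}{(4\pi)^m\pi^i\,i!\,(m-i)!}\,
\frac{\Gamma(\frac k2+1)}{\Gamma(\frac j2+1)}\,\frac{\Gamma(\frac{j+s}2-m+1)}{\Gamma(\frac{k+s}2+1)}\,\Bigl(\frac{k-j}2\Bigr)_m .
\]
\end{Theorem}

In \cite{HW}, the factors $(l-1)_i$ and $(\frac{k-j}2)_m$ are written as $(i+l-2)!/(l-2)!$ and $\Gamma(\frac{k-j}2+m)/\Gamma(\frac{k-j}2)$. The conventions adopted there at the poles give the same values.

We derive Theorem~\ref{Thm_Main} from an identity for two cones. For a subspace $F$, $l\in\N_0$ and $\tau\ge0$, put
\begin{equation}\label{defR}
R_l(F,\tau):=e^{\tau Q/(4\pi)}\sum_{i=0}^\infty\frac{(l-1)_i}{i!}\Bigl(-\frac\tau{4\pi^2}\Bigr)^iQ_{l+i}(F).
\end{equation}
The series converges for all $\tau$ and $y$.

\begin{Theorem}\label{Thm_Rot}
Let $0\le j\le k\le n$ and $l\in\N_0$, where $l=0$ if $j=0$. Let $F\in\GOp(n,k)$ and $F'\in\GOp(n,n-k+j)$, and let $C,C'$ be closed convex cones with linear hulls $F^\perp$ and $F'^\perp$. Then, for all $y\in\R^n$,
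\begin{align*}
&\int_{\SO(n)}[F,\vartheta F']\,Q_l(F\cap\vartheta F')\,\Theta(C+\vartheta C',y)\,\nu(\intd\vartheta)\\
&\qquad=\alpha_{njk}\,\Theta_0(C')\int R_l(F,1-b)\,\Theta(C,\sqrt b\,y)\,\lambda_{jk}(\intd b).
\end{align*}
\end{Theorem}

This accounts for the product form of the coefficients in Theorem~\ref{Thm_Main}: each is $\alpha_{njk}$ times a Taylor coefficient of $R_l$ times a moment of $\lambda_{jk}$. For $l\in\{0,1\}$ the series in \eqref{defR} stops at $Q_1(F)$. Hence only measures with $l+i\le1$ occur in these cases, which is what allows the passage to general convex bodies in \cite[Sect.~3]{HW}.

\section{Some auxiliary results}\label{secAux}

In this section $n=1$ is allowed. The first lemma is the reason for working with $Q_l$ in place of $Q^l$.

\begin{Lemma}\label{Lem_Mean}
Let $U,V$ be orthogonal subspaces of a subspace $H$. Let $l,a\in\N_0$, where $l=0$ if $U=\{0\}$, and $a=0$ if $V=\{0\}$. Then
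\[
\int_{\OO(H)}Q_l(\vartheta U)\,Q_a(\vartheta V)\,\nu^H(\intd\vartheta)=Q_{l+a}(H).
\]
\end{Lemma}

\begin{proof}
As a function of $y$, the left side depends only on $\|p_Hy\|$ and is homogeneous of degree $2(l+a)$. So it is a multiple of the right side. Under $\gamma_H$, the projections of $y$ to $\vartheta U$ and $\vartheta V$ are independent, with distributions $\gamma_{\vartheta U}$ and $\gamma_{\vartheta V}$. Hence both sides have mean $1$.
\end{proof}

The next lemma averages over the subspaces orthogonal to a given vector. For $F\in\GOp(n,k)$, $0\le j\le k$ and $q\in\{1,2\}$, the positive number
\[
M_q(n,j,k):=\int_{\GOp(n,n-k+j)}[F,L]^q\,\nu_{n-k+j}(\intd L)
\]
does not depend on $F$. The value of $M_1$ is classical, and that of $M_2$ will not be needed.

\begin{Lemma}\label{Lem_Det}
Let $0\le j<k\le n$, $F\in\GOp(n,k)$, $u\in\Sn\setminus F^\perp$, $q\in\{1,2\}$ and $l\in\N_0$, where $l=0$ if $j=0$. Then
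\begin{align*}
&\int_{\GOp(u^\perp,n-k+j)}[F,L]^q\,Q_l(F\cap L)\,\nu^{u^\perp}_{n-k+j}(\intd L)\\
&\qquad=M_q(n-1,j,k-1)\,\|p_Fu\|^q\,Q_l(F\cap u^\perp).
\end{align*}
Moreover, $M_1(n,j,k)=\alpha_{njk}$.
\end{Lemma}

\begin{proof}
The space $H:=F\cap u^\perp$ is the orthogonal complement of $p_Fu$ in $F$. Let $L\subset u^\perp$. Choosing $e_1=u$ in the definition of $[F,L]$, we get
\[
[F,L]=\|p_Fu\|\,[H,L]',\qquad F\cap L=H\cap L,
\]
where the prime indicates the determinant in $u^\perp$. The measure $\nu^{u^\perp}_{n-k+j}$ and the function $L\mapsto[H,L]'$ are invariant under $\OO(H)$. We may therefore replace $Q_l(H\cap L)$ by its mean over $\OO(H)$. Since $\dim(H\cap L)=j$ almost everywhere, this mean is $Q_l(H)$, by Lemma~\ref{Lem_Mean} with $V=\{0\}$. The first assertion follows.

Now take $l=0$ and $q=1$, and integrate over $u$. If $u$ is uniform on $\Sn$ and $L$ is uniform in $u^\perp$, then $L$ is uniform in $\R^n$. Hence
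\[
\frac{M_1(n,j,k)}{M_1(n-1,j,k-1)}=\int\|p_Fu\|\,\sigma(\intd u)
=\frac{\int\|x\|\,\gamma_F(\intd x)}{\int\|x\|\,\gamma(\intd x)}
=\frac{\alpha_{njk}}{\alpha_{n-1,j,k-1}}
\]
by \eqref{gauss}. As $M_1(n,j,j)=1=\alpha_{njj}$ for all $n\ge j$, induction on $k-j$ completes the proof.
\end{proof}

For the last lemma we recall Kummer's transformation \cite[(13.2.39)]{NIST}:
\begin{equation}\label{kummer}
\sum_{i=0}^\infty\frac{(a)_i}{(c)_i}\frac{x^i}{i!}=e^x\sum_{i=0}^\infty\frac{(c-a)_i}{(c)_i}\frac{(-x)^i}{i!},\qquad a,x\in\R,\ c>0 .
\end{equation}
For $0<a<c$, the left side is the mean of $e^{xb}$ under the beta distribution with parameters $a$ and $c-a$, and \eqref{kummer} is the substitution $b\mapsto1-b$. The general case follows because the Taylor coefficients of both sides are polynomials in $a$.

\begin{Lemma}\label{Lem_Gauss}
Let $F\in\GOp(n,k)$ with $k\ge1$, and let $l\in\N_0$, where $l=0$ if $k=1$. Define
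\begin{equation}\label{defh}
h(z):=\|p_Fz\|^2\,Q_l(F\cap z^\perp),\qquad z\in\R^n .
\end{equation}
Then $h$ is even and homogeneous of degree $2$, it depends only on $p_Fz$, and
\[
\int h(z)\,e^{\sqrt\tau\langle z,y\rangle}\,\gamma(\intd z)=\frac k{2\pi}\,R_l(F,\tau),\qquad\tau\ge0 .
\]
\end{Lemma}

\begin{proof}
The stated properties of $h$ hold since $F\cap z^\perp=F\cap(p_Fz)^\perp$. We use $\gamma=\gamma_F\otimes\gamma_{F^\perp}$. By \eqref{gauss}, the integration over $F^\perp$ gives the factor $e^{\tau Q(F^\perp)/(4\pi)}$. In the integral over $F$ we expand the exponential, and the odd terms vanish. For $z=\|z\|v\in F\setminus\{0\}$ and $a\in\N_0$,
\[
h(z)\,\langle z,y\rangle^{2a}=\|z\|^{2a+2}\,\frac{(\frac12)_a}{\pi^a}\,Q_l(F\cap v^\perp)\,Q_a(\lin v).
\]
Under $\gamma_F$, the norm and the direction of $z$ are independent. The mean of $\|z\|^{2a+2}$ is $\pi^{-a-1}(\frac k2)_{a+1}$ by \eqref{gauss}, and that of $Q_l(F\cap v^\perp)Q_a(\lin v)$ is $Q_{l+a}(F)$ by Lemma~\ref{Lem_Mean}. Since $(2a)!=4^aa!\,(\frac12)_a$, the integral over $F$ equals
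\[
\frac k{2\pi}\sum_{a=0}^\infty\frac{(\frac k2+1)_a}{a!}\Bigl(\frac\tau{4\pi^2}\Bigr)^aQ_{l+a}(F).
\]
We have $Q_{l+a}(F)=Q_l(F)\,(\pi Q(F))^a/(\frac k2+l)_a$. Thus \eqref{kummer}, with parameters $\frac k2+1$ and $\frac k2+l$ and with $x=\tau Q(F)/(4\pi)$, turns this expression into
\[
\frac k{2\pi}\,e^{\tau Q(F)/(4\pi)}\sum_{i=0}^\infty\frac{(l-1)_i}{i!}\Bigl(-\frac\tau{4\pi^2}\Bigr)^iQ_{l+i}(F).
\]
It remains to note that $Q(F)+Q(F^\perp)=Q$.
\end{proof}

\section{Proof of Theorems \ref{Thm_Main} and \ref{Thm_Rot}}\label{secProof}

We first integrate over the translations, which leaves a rotational mean for each pair of faces. Then we prove Theorem~\ref{Thm_Rot}, and finally we read off the coefficients.

\subsection{The translative part}

This step is standard. For almost all $\vartheta\in\SO(n)$, all faces $F$ of $P$ and $F'$ of $P'$ satisfy
\[
\dim(F-\vartheta F')=\min\{n,\dim F+\dim F'\}.
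\]
Fix such a $\vartheta$ and let $gx=\vartheta x+t$. We exclude the null set of those $t$ which lie on the boundary, in $\R^n$, of one of the polytopes $F-\vartheta F'$.

If $F$ meets $gF'$, then $t$ is an interior point of $F-\vartheta F'$, and so $t\in\relint F-\relint\vartheta F'$. Consequently, $F\cap gF'$ has dimension $\dim F+\dim F'-n$ and relative interior $\relint F\cap\relint gF'$. The faces of $P\cap gP'$ are the nonempty sets $F\cap gF'$, and distinct faces of a polytope have disjoint relative interiors. Hence the $j$-faces of $P\cap gP'$ correspond bijectively to the pairs
\[
(F,F')\in\cF_k(P)\times\cF_{n-k+j}(P'),\qquad j\le k\le n,
\]
for which $F\cap gF'\ne\emptyset$. The face $F\cap gF'$ has direction space $U:=F^0\cap\vartheta F'^0$. Its normal cone is $N(P,F)+\vartheta N(P',F')$, because normal cones of polyhedra are positively spanned by the normals of the active inequalities. Neither depends on $t$. With $A:=F\cap\beta$ and $A':=F'\cap\beta'$, formula \eqref{defphi} gives
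\begin{align*}
&\phi_j^{r,s,l}(P\cap gP',\beta\cap g\beta')\\
&\qquad=\frac1{r!}\sum_{k=j}^n\sum_{F,F'}Q_l(U)\,\Theta_s\bigl(N(P,F)+\vartheta N(P',F')\bigr)\int_{A\cap gA'}x^r\,\cH^j(\intd x),
\end{align*}
where the inner sum extends over $\cF_k(P)\times\cF_{n-k+j}(P')$. In particular, the left side agrees $\mu$-almost everywhere with a bounded, compactly supported Borel function of $g$.

The affine bijection
\[
\aff F\times\aff\vartheta F'\to U\times\R^n,\qquad(x,x')\mapsto(p_Ux,\,x-x'),
\]
has Jacobian $[F,\vartheta F']$, by the second map in \eqref{add}. For fixed $t=x-x'$, the point $x$ ranges over a translate of $U$, on which $p_U$ is an isometry. Therefore
\[
\int_{\R^n}\int_{A\cap(\vartheta A'+t)}x^r\,\cH^j(\intd x)\,\cH^n(\intd t)=[F,\vartheta F']\,\cH^{n-k+j}(A')\int_Ax^r\,\cH^k(\intd x).
\]
It follows that the kinematic integral in Theorem~\ref{Thm_Main} equals
\begin{equation}\label{trans}
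\frac1{r!}\sum_{k=j}^n\sum_{F,F'}J_s(F,F')\,\cH^{n-k+j}(F'\cap\beta')\int_{F\cap\beta}x^r\,\cH^k(\intd x),
\end{equation}
where, with $C:=N(P,F)$ and $C':=N(P',F')$,
\[
J_s(F,F'):=\int_{\SO(n)}[F,\vartheta F']\,Q_l(F^0\cap\vartheta F'^0)\,\Theta_s(C+\vartheta C')\,\nu(\intd\vartheta).
\]

\subsection{The rotational part}

Here we prove Theorem~\ref{Thm_Rot}. If $k=j$, then $F'=\R^n$ and $C'=\{0\}$, and both sides equal $Q_l(F)\Theta(C,y)$. So let $d:=k-j\ge1$. We fix $y$ and denote the left side by $J$. All integrands below are nonnegative, so the order of integration may be changed freely. The constants $c_1,\ldots,c_4>0$ depend only on $n,j,k$.

\medskip
\emph{Conditioning on one direction.}
For almost all $\vartheta$, the map $(x,w)\mapsto x+\vartheta w$ is a bijection from $C\times C'$ to $C+\vartheta C'$. Its Jacobian is $[F,\vartheta F']$, by the first map in \eqref{add}. With
\[
\psi(z):=\int_Ce^{\langle x+z,y\rangle-\pi\|x+z\|^2}\,\cH^{n-k}(\intd x),\qquad z\in\R^n,
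\]
we obtain
\[
J=\int_{C'}\int_{\SO(n)}[F,\vartheta F']^2\,Q_l(F\cap\vartheta F')\,\psi(\vartheta w)\,\nu(\intd\vartheta)\,\cH^d(\intd w).
\]
Fix $w\in C'\setminus\{0\}$ and put $(u,L):=(\vartheta w/\|w\|,\vartheta F')$. The group $\SO(n)$ acts transitively on the pairs $(u,L)\in\Sn\times\GOp(n,n-d)$ with $L\subset u^\perp$. By the uniqueness of the invariant probability measure, $u$ is uniform on $\Sn$ and, given $u$, the subspace $L$ is uniform in $u^\perp$. Lemma~\ref{Lem_Det} with $q=2$ now yields
\[
J=c_1\int_{C'}\int_{\Sn}h(u)\,\psi(\|w\|u)\,\sigma(\intd u)\,\cH^d(\intd w),
\]
with $h$ as in \eqref{defh}. We have $\cH^{d-1}(C'\cap\Sn)=\omega_d\Theta_0(C')$. Using polar coordinates first in $C'$ and then in $\R^n$, and the homogeneity of $h$, we arrive at
\begin{equation}\label{Jspace}
J=c_2\,\Theta_0(C')\int_{\R^n}\|z\|^{d-n-2}\,h(z)\,\psi(z)\,\cH^n(\intd z).
\end{equation}

\medskip
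\emph{Completing the square.}
The function $\|z\|^{d-n-2}$ is a constant multiple of
\[
\int_0^\infty\tau^{\frac{n-d}2}e^{-\pi\tau\|z\|^2}\,\intd\tau
=\int_0^1b^{\frac{n-d}2}(1-b)^{-\frac{n-d}2-2}\,e^{-\pi\frac b{1-b}\|z\|^2}\,\intd b .
\]
Hence \eqref{Jspace} becomes
\begin{equation}\label{Jmix}
J=c_3\,\Theta_0(C')\int_0^1b^{\frac{n-d}2}(1-b)^{-\frac{n-d}2-2}\,I(b)\,\intd b,
\end{equation}
where
\[
I(b):=\int_C\int_{\R^n}h(z)\,e^{\langle x+z,y\rangle-\pi\left(\|x+z\|^2+\frac b{1-b}\|z\|^2\right)}\,\cH^n(\intd z)\,\cH^{n-k}(\intd x).
\]
In $I(b)$ we substitute
\[
x=\frac\xi{\sqrt b},\qquad z=\sqrt{1-b}\,\zeta-\frac{1-b}{\sqrt b}\,\xi .
\]
Since $C$ is a cone, this is a bijection of $C\times\R^n$. Its Jacobian is $b^{-\frac{n-k}2}(1-b)^{\frac n2}$. Moreover,
\[
x+z=\sqrt b\,\xi+\sqrt{1-b}\,\zeta,\qquad\sqrt{\tfrac b{1-b}}\,z=\sqrt b\,\zeta-\sqrt{1-b}\,\xi,
\]
so the quadratic form in the exponent becomes $\|\xi\|^2+\|\zeta\|^2$. Finally, $\xi\in F^\perp$ implies $h(z)=(1-b)h(\zeta)$. The variables are now separated:
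\[
I(b)=b^{-\frac{n-k}2}(1-b)^{\frac n2+1}\,\Theta(C,\sqrt b\,y)\int h(\zeta)\,e^{\sqrt{1-b}\,\langle\zeta,y\rangle}\,\gamma(\intd\zeta).
\]
We evaluate the last integral by Lemma~\ref{Lem_Gauss} and insert the result into \eqref{Jmix}. The powers of $b$ and $1-b$ combine to $b^{j/2}(1-b)^{d/2-1}$, and thus
\[
J=c_4\,\Theta_0(C')\int R_l(F,1-b)\,\Theta(C,\sqrt b\,y)\,\lambda_{jk}(\intd b).
\]

To find $c_4$, choose $l=0$, $y=0$, $C=F^\perp$ and $C'=F'^\perp$. The right side is then $c_4$, and $J=M_1(n,j,k)=\alpha_{njk}$ by Lemma~\ref{Lem_Det}. This proves Theorem~\ref{Thm_Rot}. \qed

\subsection{The coefficients}

Multiplying out \eqref{defR}, we get
\[
R_l(F,1-b)=\sum_{m=0}^\infty(1-b)^m\sum_{i=0}^m\frac{(-1)^i(l-1)_i}{(4\pi)^m\pi^i\,i!\,(m-i)!}\,Q^{m-i}Q_{l+i}(F),
\]
where the $m$th term has degree $2l+2m$ in $y$. Also,
\[
\Theta(C,\sqrt b\,y)=\sum_{q=0}^\infty b^{q/2}\,\Theta_q(C).
\]
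These series and the series for $\Theta(C+\vartheta C',y)$ converge absolutely, uniformly in $b\in[0,1]$ and $\vartheta\in\SO(n)$. For the two cone series this holds because $|\Theta_q(D)|\le\frac{\|y\|^q}{q!}\int\|x\|^q\,\gamma(\intd x)$ for every closed convex cone $D$. We may thus integrate term by term in Theorem~\ref{Thm_Rot}, applied to $F^0$, $F'^0$ and the two normal cones, and compare the parts of degree $s+2l$ in $y$.

On the left we obtain $J_s(F,F')$. On the right, the terms with $q=s-2m$ contribute, and their integral with respect to $b$ is \eqref{beta} with $a=\frac s2-m$. This gives
\[
J_s(F,F')=\Theta_0(C')\sum_{m=0}^{\lfloor s/2\rfloor}\sum_{i=0}^mc_{n,j,k}^{s,l,i,m}\,Q^{m-i}\,Q_{l+i}(F)\,\Theta_{s-2m}(C).
\]
We insert this into \eqref{trans}. By \eqref{defphi}, the summation over $F$ produces $\phi_k^{r,s-2m,l+i}(P,\beta)$, and the summation over $F'$ produces $\phi_{n-k+j}(P',\beta')$. This proves Theorem~\ref{Thm_Main}. \qed

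\end{document}
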